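\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem*{rema*}{Remark}
\newtheorem*{NB}{N.B}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\I{{\mathscr I}}
\def\Cb{{\overline C}}

\begin{document}

\title{Split Kac-Moody groups over a valued field:\\ the masure as a space of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G. Rousseau's theorem that the space attached to a split Kac-Moody group over a field with a non-trivial real valuation is a thick ordered affine masure. We realise this space as a set of ultrametric norms on one integrable module. The convexity of the intersection of two apartments can then be read from matrix entries, and the axioms follow from a form of Gaussian elimination. No completion of the group, no imaginary root group and no result on buildings is used. The axioms are obtained in the strong form due to A. H\'ebert.
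\end{abstract}
\footnotetext[1]{MSC (2020): 20G44; 20G25; 20E42; 51E24}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Masures are the analogues, for Kac-Moody groups, of the buildings of F. Bruhat and J. Tits \cite{BT72}. The first ones were built by S. Gaussent and G. Rousseau \cite{GR08}, for a discrete valuation whose residue field contains $\C$. Rousseau then gave axioms for them \cite{R11}. In \cite[Th\'eor\`eme 5.16]{R16} he proved that the space $\I$ attached to a split Kac-Moody group $G$ over any field with a non-trivial real valuation satisfies these axioms: it is a thick ordered affine masure.

His proof is long. To control the fixators of points, it uses an integral Poincar\'e-Birkhoff-Witt theorem, twisted exponentials for the imaginary roots, and the embeddings of $G$ in the two completions of O. Mathieu. It then shows that one kind of filter after another has a ``good fixator'', by arguments from \cite{GR08} and \cite{R11}. A. H\'ebert later simplified the axioms \cite{H20,H22}. He showed that two apartments always meet in a finite intersection of half-apartments, which is fixed by an isomorphism between them. His text \cite{H26} verifies the new axioms directly, and it is the most direct proof of the theorem that we know. It still defines the fixators through Mathieu's completions and twisted exponentials. It studies intersections of apartments with Hecke paths, and it passes through an auxiliary masure when the simple coroots are linearly dependent.

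The purpose of this article is to prove the theorem without these tools. The hypotheses are those of \cite{R16}: the matrix need not be symmetrisable, the coroots need not be independent, the valuation need not be discrete, and the field and its residue field are arbitrary. We obtain H\'ebert's form of the axioms, of which Rousseau's is an immediate consequence. From the literature we take only Tits' presentation of $G$, elementary facts on the Weyl group, and the action of $G$ on integral forms of integrable modules. None of these involves the valuation.

We let a point of the standard apartment be a diagonal norm on an integrable module. The relation $gx=y$ then becomes a system of inequalities which are affine in the \emph{pair} $(x,y)$. So two apartments meet in a convex set, on which their affine structures agree. This convexity, which is the main difficulty in \cite{H22}, is thus available from the start, and it replaces the study of fixators. Describing buildings by norms is an idea of O. Goldman and N. Iwahori \cite{GI63}; see \cite{P00,W10,C14} for developments in the reductive case. For Kac-Moody groups, the stabilisers of the unit balls of our norms already appear in \cite{GR08} and \cite[4.9]{R16}, as a step in the construction of the fixators.

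The first part recalls what we need about $G$ and its modules. The second defines $\I$ and proves the one decomposition of $G$ that we use (\ref{pivot}). The third deduces the axioms by two connectedness arguments. One describes the fixed points of a unipotent element (\ref{inter}). The other gives a covering lemma (\ref{cover}), which takes the place of the parabolic subgroups and Levi factors in the treatment of chimneys. The appendix checks that $\I$ is the space defined in \cite{R16}. We do not discuss the results of \cite{R16} on Mathieu's group itself, such as its simplicity.

\section{The minimal Kac-Moody group and its modules}\label{s1}

This part is classical, and $K$ is any field.

\subsection{Root generating systems}\label{roots}

1) We fix a Kac-Moody matrix $(a_{ij})_{i,j\in I}$, a free $\Z$-module $Y$ of finite rank with dual $X$, and elements $\alpha_i\in X$, $\alpha_i^\vee\in Y$ with $\alpha_j(\alpha_i^\vee)=a_{ij}$. As in \cite[\S4]{R16}, the $\alpha_i$ are linearly independent. Put $V=Y\otimes\R$, $Q=\bigoplus\Z\alpha_i$ and $Q^+=\bigoplus\N\alpha_i$.

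Let $\mathfrak g$ be the associated complex Kac-Moody algebra, $\Delta$ its set of roots, $W^v$ its Weyl group and $\Phi=\Phi^+\sqcup\Phi^-$ the set of real roots. For $\alpha\in\Phi$ we have the reflection $s_\alpha$ and Tits' root vector $e_\alpha$, with $[e_\alpha,e_{-\alpha}]=-\alpha^\vee$. If $\alpha$ is simple, $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$.

\medskip
2) Let $C=\{\xi\in V\mid\alpha_i(\xi)>0\ \forall i\}$. The \emph{vectorial facets} are the images under $\pm W^v$ of the relatively open faces of $\Cb$. Each real root has constant sign ($+$, $0$ or $-$) on each of them. The stabiliser $W_\xi$ of $\xi\in\Cb$ is generated by the $s_{\alpha_j}$ for $j\in J=\{j\mid\alpha_j(\xi)=0\}$, see \cite[3.12]{K90}. A vectorial facet is \emph{spherical} if its points have finite stabiliser.

If $W_\xi$ is finite, then $W_\xi\Cb$ is a neighbourhood of $\xi$. Indeed any $\zeta\in V$ has a $W_\xi$-conjugate on which $\alpha_j\ge0$ for all $j\in J$. If $\zeta$ is close to $\xi$, the other simple roots are positive on all these conjugates.

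\subsection{The group $G$}\label{group}

1) Tits' group $G$ \cite[3.6]{T87} is generated by $T=Y\otimes K^*$ and by elements $x_\alpha(r)$, for $\alpha\in\Phi$ and $r\in K$, which are additive in $r$. For $r\neq0$ put $m_\alpha(r)=x_\alpha(r)x_{-\alpha}(r^{-1})x_\alpha(r)$, so that
\begin{equation}\label{sl2}
x_{-\alpha}(r^{-1})=x_\alpha(-r)\,m_\alpha(r)\,x_\alpha(-r).
\end{equation}
A pair of real roots is \emph{prenilpotent} if some element of $W^v$ makes both positive and another makes both negative. The defining relations are the following, where $\tau\in T$.
\begin{itemize}
\item[(R1)] If $\{\alpha,\beta\}$ is prenilpotent, the commutator of $x_\alpha(r)$ and $x_\beta(r')$ is a finite product of elements $x_{k\alpha+l\beta}(c_{kl}r^kr'^l)$, with $k,l\ge1$.
\item[(R2)] $\tau x_\alpha(r)\tau^{-1}=x_\alpha(\alpha(\tau)r)$.
\item[(R3)] If $\alpha$ is simple and $m=m_\alpha(1)$, then $m\tau m^{-1}=s_\alpha(\tau)$, $m_\alpha(r^{-1})=m\,\alpha^\vee(r)$ and $mx_\beta(r)m^{-1}=x_{s_\alpha\beta}(\pm r)$.
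\end{itemize}
The integers $c_{kl}$ and the signs are those which occur for the exponentials $\exp(re_\alpha)$ over $\C$.

\medskip
2) Put $U_\alpha=x_\alpha(K)$, and let $U^\pm$ be generated by the $U_\alpha$ for $\alpha\in\Phi^\pm$. Let $G^\circ$ be generated by all the $U_\alpha$, and $N^\circ\subset G^\circ$ by all the $m_\alpha(r)$. We have $G=G^\circ T$. The group $N=N^\circ T$ maps onto $W^v$ by a homomorphism $n\mapsto\bar n$, which is trivial on $T$ and sends $m_\alpha(r)$ to $s_\alpha$. It satisfies $nU_\beta n^{-1}=U_{\bar n\beta}$.

\medskip
3) For $\alpha$ simple, let $G^{(\alpha)}$ be generated by $U_\alpha$ and $U_{-\alpha}$, and $N^{(\alpha)}$ by the $m_{\pm\alpha}(r)$. The groups $G^{(\alpha)}$ generate $G^\circ$. As in $SL_2$, formula \eqref{sl2} shows that $U_\alpha N^{(\alpha)}U_\alpha$ is stable under left multiplication by $N^{(\alpha)}$. Hence
\begin{equation}\label{bruhat}
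G^{(\alpha)}=U_\alpha N^{(\alpha)}U_\alpha=U_\alpha N^{(\alpha)}U_{-\alpha}=U_\alpha U_{-\alpha}N^{(\alpha)}.
\end{equation}
The second expression comes from the first by multiplying on the right by $m_\alpha(1)$, and the third from $nU_\alpha=U_{\pm\alpha}n$.

\begin{NB}
Everything below remains true, with the same proof, when $\Phi^+$, $U^+$ and $C$ are exchanged with $\Phi^-$, $U^-$ and $-C$. We call this \emph{exchanging the signs}.
\end{NB}

\begin{lemm}\label{radical}
Let $\alpha$ be a simple root. There are subgroups $R_\alpha^\pm\subset U^\pm$, normalised by $G^{(\alpha)}$, such that $U^\pm=U_{\pm\alpha}R_\alpha^\pm=R_\alpha^\pm U_{\pm\alpha}$.
\end{lemm}

\begin{proof}
This is well known (\emph{cf.} \cite[1.5.4]{Re02}), and we recall the argument. Let $S\subset U^+$ be generated by the $U_\beta$ for $\beta\in\Phi^+\setminus\{\alpha\}$. It is normalised by $N^{(\alpha)}$. Let $R_\alpha^+$ be generated by the $G^{(\alpha)}$-conjugates of $S$. We only have to show that $R_\alpha^+\subset U^+$.

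Given $\beta\in\Phi^+\setminus\{\alpha\}$, choose the sign $\varepsilon$ such that $s_\beta(\varepsilon\alpha)<0$. The pair $\{\varepsilon\alpha,\beta\}$ is made negative by $s_\beta$, and positive by $1$ or $s_\alpha$. By (R1), $U_{\varepsilon\alpha}$ conjugates $U_\beta$ into $S$. Since $G^{(\alpha)}=U_\alpha N^{(\alpha)}U_{\varepsilon\alpha}$, all the $G^{(\alpha)}$-conjugates of $U_\beta$ lie in $U^+$.
\end{proof}

\subsection{Integrable lattices}\label{lattices}

1) Consider a direct sum $M=\bigoplus_{\mu\in X}M_\mu$ of free $\Z$-modules, and a $\mathfrak g$-module structure on $M\otimes\C$ whose weight spaces are the $M_\mu\otimes\C$. We call $M$ an \emph{integrable lattice} if the $e_{\pm\alpha_i}$ are locally nilpotent and their divided powers preserve $M$. By conjugation the same then holds for all $e_\alpha$, $\alpha\in\Phi$. The group $G$ acts on $M\otimes K$: an element $\tau\in T$ acts on $M_\mu\otimes K$ by $\mu(\tau)$, and
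\[
x_\alpha(r)=\sum_{k\ge0}r^k e_\alpha^{(k)},\qquad\text{where } e_\alpha^{(k)}=e_\alpha^k/k!\in\mathrm{End}(M).
\]
Indeed each defining relation, applied to a vector of $M$, is an identity between Laurent polynomials with integer coefficients. So it may be checked over $\C$. There (R2) and (R3) are the usual formulas in an integrable module \cite[3.8]{K90}, and (R1) holds in the unipotent group of the finite-dimensional nilpotent algebra spanned by the $e_{k\alpha+l\beta}$, $k,l\ge0$. The element $m_\alpha(1)$ acts through an automorphism of $M$ which sends $M_\mu$ to $M_{s_\alpha\mu}$.

\medskip
2) Tits' $\Z$-form $\mathcal U$ of the enveloping algebra \cite[\S4]{T87} is an integrable lattice for the adjoint action. So is the $\mathcal U$-span $L(\lambda)$ of a highest (resp.\ lowest) weight vector in an integrable module of highest (resp.\ lowest) weight $\lambda$. Direct sums and tensor products of integrable lattices are integrable lattices.

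\medskip
3) We call $M$ \emph{ample} if its weights span $V^*$. Such lattices exist. To see this, replace $Y$ by $Y\oplus\Z^I$, with roots $(\alpha_i,0)$ and coroots $(\alpha_i^\vee,\epsilon_i)$, where $(\epsilon_i)$ is the standard basis. The new algebra is a central extension of $\mathfrak g$ by $\C^I$. The new coroots are part of a basis, so any $\lambda\in X$ is a difference $\lambda'-\lambda''$ of dominant weights of the new system. The weights of $L(\lambda')\otimes L(-\lambda'')$ include $\lambda$ and lie in $\lambda+Q\subset X$, so $\C^I$ acts trivially. The sum of these lattices over a basis of $X$ is ample.

\section{The affine apartment and the space of norms}\label{s2}

From now on $K$ has a non-trivial valuation $\omega:K\to\R\cup\{\infty\}$, and $\Lambda=\omega(K^*)$. We fix an ample integrable lattice $M$. The choice is immaterial, by \ref{indep}.

\subsection{The standard apartment $\A$}\label{apartment}

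Let $\A$ be $V$, regarded as an affine space. Its \emph{half-apartments} are the sets
\[
D(\alpha,k)=\{x\in\A\mid\alpha(x)+k\ge0\},\qquad\alpha\in\Phi,\ k\in\Lambda,
\]
and its \emph{walls} are their boundaries. The reflection in the wall of $D(\alpha,k)$ is the affine map with linear part $s_\alpha$ which fixes this wall. These reflections generate the affine Weyl group $W$. Following H\'ebert, we call a set \emph{enclosed} if it is a finite intersection of half-apartments; we include $\A$ and $\emptyset$. The verb ``to fix'' always means to fix pointwise.

\begin{lemm}\label{union}
A convex set $\Omega\subset\A$ which is a finite union of enclosed sets is enclosed.
\end{lemm}

\begin{proof}
Assume $\Omega\ne\emptyset$, and let $\mathcal H$ be the finite set of walls used to define the given enclosed sets. The affine span $S$ of $\Omega$ is that of one of these sets, so it is an intersection of walls of $\mathcal H$. It remains to find, for each $y\in S\setminus\Omega$, a half-apartment with wall in $\mathcal H$ which contains $\Omega$ but not $y$.

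We work inside $S$, on which $\mathcal H$ cuts out finitely many hyperplanes. For a generic interior point $x$ of $\Omega$, no point of $[x,y]\setminus\{y\}$ lies on two of them. Let $z$ be the last point of $[x,y]$ in $\Omega$. It is a boundary point of $\Omega$ and a limit of interior points, and it lies on at most one of the hyperplanes. So near $z$ the set $\Omega$ coincides with a half-space $D\cap S$, where the wall of $D$ is in $\mathcal H$ and contains $z$. By convexity $\Omega\subset D$. As $x$ is interior to $D\cap S$, we have $y\notin D$.
\end{proof}

\subsection{The space $\I$}\label{norms}

Choose a $\Z$-basis of $M$ consisting of weight vectors, and write $\mu_b$ for the weight of the basis vector $b$. Each $x\in\A$ defines an ultrametric norm on $M\otimes K$, which we write additively:
\[
v_x\Big(\sum_b c_b\,b\Big)=\min_b\big(\omega(c_b)+\mu_b(x)\big).
\]
Since $M$ is ample, $x\mapsto v_x$ is injective, and we identify $x$ with $v_x$. The group $G$ acts on norms by $gv=v\circ g^{-1}$. We put
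\[
\I=\bigcup_{g\in G}g\A,\qquad\qquad\Omega_g=\{x\in\A\mid gx\in\A\}\quad(g\in G).
\]
The sets $g\A$ are the \emph{apartments} of $\I$.

Let $(g_{ab})$ be the matrix of $g$. For $x,y\in\A$, the relation $gx=y$ means that $v_y\circ g\ge v_x$ and $v_x\circ g^{-1}\ge v_y$. By the ultrametric inequality, it is enough to test these on basis vectors. Therefore
\begin{equation}\label{key}
gx=y\iff
\left\{\begin{array}{l}
\omega(g_{ab})+\mu_a(y)-\mu_b(x)\ge0\\[2pt]
\omega((g^{-1})_{ab})+\mu_a(x)-\mu_b(y)\ge0
\end{array}\right.\quad\text{for all }a,b.
\end{equation}

\begin{lemm}\label{basic}
a) For $g\in G$, the set $\Omega_g$ is convex and the map $g:\Omega_g\to\A$ is affine.

b) For $r\ne0$, the element $x_\alpha(r)$ fixes $D(\alpha,\omega(r))$.

c) Each $n\in N$ acts on $\A$ by an affine map with linear part $\bar n$, which permutes the half-apartments. The element $m_\alpha(r)$ acts as the reflection in the wall of $D(\alpha,\omega(r))$. So the image of $N^\circ$ is $W$.

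d) Let $u\in U^\pm$. Then $u$ fixes $\Omega_u$. This set is closed, non-empty, and stable under translation by $\pm\Cb$.

e) Let $\alpha$ be simple and $u=x_{\pm\alpha}(r)\rho$ with $\rho\in R_\alpha^\pm$. Then $\rho$ fixes $\Omega_u$.
\end{lemm}

\begin{proof}
a) By \eqref{key}, the graph $\{(x,y)\mid gx=y\}$ is convex in $\A\times\A$.

b) A non-zero entry of $x_\alpha(\pm r)$ lies in $\Z r^k$, where $\mu_a-\mu_b=k\alpha$ and $k\ge0$. Apply \eqref{key}.

c) By \eqref{key}, $\tau\in T$ acts as the translation by the vector on which each $\mu\in X$ takes the value $-\omega(\mu(\tau))$, and $m_\alpha(1)$ acts as $s_\alpha$. These elements generate $N$. By b), the three factors of $m_\alpha(r)$ fix the wall of $D(\alpha,\omega(r))$.

d) The operators $u^{\pm1}-1$ shift weights only by non-zero elements of $\pm Q^+$, the sign being that of $U^\pm$. So the diagonal entries of $u$ and $u^{-1}$ are $1$. If $ux=y\in\A$, the case $a=b$ of \eqref{key} gives $\mu_a(x)=\mu_a(y)$ for all $a$, hence $x=y$. Now \eqref{key} with $x=y$ shows that $\Omega_u$ is closed and stable under $\pm\Cb$. Finally $u$ is a finite product of elements $x_\alpha(r)$ with $\alpha\in\Phi^\pm$. By b) it fixes $\pm t\xi$ for $\xi\in C$ and $t$ large.

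e) Both $\rho$ and its conjugate by $m_\alpha(1)$ lie in $U^\pm$. So $\rho-1$ shifts weights only by non-zero elements of $\pm(Q^+\cap s_\alpha Q^+)$, and none of these is in $\Z\alpha$. Hence $x_{\pm\alpha}(r)_{ab}$ equals $u_{ab}$ if $\mu_a-\mu_b\in\Z\alpha$; otherwise it is $0$. The entries of $x_{\pm\alpha}(-r)$ are the same up to sign. By \eqref{key}, $x_{\pm\alpha}(r)$ fixes $\Omega_u$, and therefore so does $\rho$.
\end{proof}

\begin{prop}[Gaussian elimination]\label{pivot}
Let $g\in G^\circ$. Then $\A$ is a finite union of enclosed sets $P$, called \emph{pieces}, for each of which one can write
\[
g=u^+u^-n\quad\text{with }u^+\in U^+,\ u^-\in U^-,\ n\in N^\circ\text{ and }u^-\text{ fixing }nP.
\]
In particular $g$ acts on $P$ as $u^+n$. The same holds with the signs exchanged.
\end{prop}

\begin{rema*}
For $SL_d$ this is elimination with partial pivoting, where the choice of pivots depends on the point of $\A$. The statement merges the two decompositions of \cite[Prop.\ 3.4 and 3.6]{GR08}, whose reduction to rank one goes back to \cite{BT72}. Cutting an apartment into finitely many enclosed pieces is an idea of \cite{H21}, where it is derived from the axioms.
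\end{rema*}

\begin{proof}
1) Suppose first that $g\in G^{(\alpha)}$ with $\alpha$ simple. We show that the statement holds with $u^\pm\in U_{\pm\alpha}$ and $n\in N^{(\alpha)}$. This property is preserved when $g$ is multiplied on the left by $U_\alpha$ or on the right by $N^{(\alpha)}$. By \eqref{bruhat} we may assume that $g=x_{-\alpha}(r^{-1})$. On $D(-\alpha,-\omega(r))$ take $u^-=g$ and $u^+=n=1$. On the opposite half-apartment $D(\alpha,\omega(r))$, use \eqref{sl2} and take
\[
u^+=x_\alpha(-r),\qquad n=m_\alpha(r),\qquad u^-=n\,x_\alpha(-r)\,n^{-1}.
\]
In both cases $u^-$ fixes the required set, by \ref{basic}.b.

2) It is now enough to pass from $g$ to $\ell g$, for $\ell\in G^{(\alpha)}$. Let $P$ be a piece for $g$, with decomposition $u^+u^-n$. By \ref{radical} we can write $u^+=\rho^+\sigma^+$ and $u^-=\sigma^-\rho^-$, with $\rho^\pm\in R_\alpha^\pm$ and $\sigma^\pm\in U_{\pm\alpha}$. By \ref{basic}.e, $\rho^-$ fixes $nP$. Apply 1) to $\ell\sigma^+\sigma^-$. For each of its pieces $D$ we get $\ell\sigma^+\sigma^-=\ell^+\ell^-m$, with $\ell^\pm\in U_{\pm\alpha}$, $m\in N^{(\alpha)}$ and $\ell^-$ fixing $mD$. Then
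\[
\ell g=(\ell\rho^+\ell^{-1}\,\ell^+)\cdot(\ell^-\,m\rho^-m^{-1})\cdot mn.
\]
By \ref{radical}, the first factor is in $U^+$ and the second is in $U^-$. The second fixes $m(D\cap nP)$. So the sets $P\cap n^{-1}D$ are pieces for $\ell g$.
\end{proof}

\section{The ordered affine masure}\label{s3}

The module is no longer needed in this part. We use it only through \ref{basic} and \ref{pivot}.

\begin{prop}\label{inter}
For $g\in G^\circ$, the set $\Omega_g$ is enclosed, and $g$ agrees on it with an element of $N^\circ$.
\end{prop}

\begin{proof}
1) We first show that $\Omega_u$ is a finite union of enclosed sets when $u\in U^+$. Apply \ref{pivot} to $u$ with the signs exchanged, and let $\mathcal H$ be the finite set of walls used to define the pieces. Let $O$ be a connected component of the complement of these walls. It lies in a piece, so $u$ acts on $O$ as $u^-n$, with $u^-\in U^-$ and $n\in N^\circ$.

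Suppose that $O$ meets $\Omega_u$. For $x\in O\cap\Omega_u$ we have $u^-nx=x$, so $nx=x$ by \ref{basic}.d. The set $O\cap\Omega_u$ contains the non-empty open set $O\cap(x+C)$. Hence $n$ acts trivially on $\A$, and
\[
O\cap\Omega_u=O\cap\Omega_{u^-}.
\]
This set is closed in $O$. It is also open. Indeed, if it contains $x$, the left-hand side shows that it contains a point $x'\in O\cap(x+C)$. The right-hand side then shows that it contains $O\cap(x'-C)$, which is a neighbourhood of $x$. Thus $O\subset\Omega_u$.

Every $x\in\Omega_u$ is a limit of points of $x+C\subset\Omega_u$ which lie on no wall of $\mathcal H$. So $\Omega_u$ is the union of the closures of the components that it meets, and these closures are enclosed.

2) Now let $g\in G^\circ$. On a piece $P$ it acts as $u^+n$. So $\Omega_g\cap P=P\cap n^{-1}\Omega_{u^+}$, and $g$ agrees with $n$ on this convex set. By 1), $\Omega_g$ is a finite union of enclosed sets. It is convex by \ref{basic}.a, hence enclosed by \ref{union}. If it is not empty, one of the sets $\Omega_g\cap P$ has the same affine span as $\Omega_g$. The affine maps $g$ and $n$ agree on that set, so they agree on $\Omega_g$.
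\end{proof}

\begin{coro}\label{two}
a) For each apartment $A$, the bijections $\A\to A$ induced by elements of $G^\circ$ form a single orbit under $W$.

b) The intersection of two apartments $A$ and $A'$ is enclosed in $A$. Some element of $G^\circ$ maps $A$ onto $A'$ and fixes $A\cap A'$.
\end{coro}

An orbit as in a) is, by definition, a structure of \emph{apartment of type $\A$} on $A$ \cite[1.13]{R11}. Through it, every $W$-invariant notion on $\A$ makes sense in $A$. The elements of $G^\circ$ induce isomorphisms of these structures.

\begin{proof}
a) Such bijections exist because $G=G^\circ T$. By \ref{inter} and \ref{basic}.c, the stabiliser of $\A$ in $G^\circ$ induces exactly $W$.

b) We may assume that $A=\A$ and $A'=g^{-1}\A$ with $g\in G^\circ$. Then $A\cap A'=\Omega_g$. Take the element $g^{-1}n$, with $n$ given by \ref{inter}.
\end{proof}

\begin{rema*}
Statement b) is H\'ebert's \cite{H22,H26}. From \cite{H20,H22} we have also borrowed the plan of showing that the intersection is both convex and a finite union of enclosed sets, and the idea of using the directions $C$ and $-C$ together.
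\end{rema*}

\subsection{Facets and chimneys}\label{chimneys}

1) We recall the notions of \cite{R11,R16}. A set \emph{contains} a filter if it belongs to it. The \emph{enclosure} $cl(F)$ of a filter $F$ on $\A$ is generated by those sets $\bigcap_{\alpha\in\Delta}\{\alpha+k_\alpha\ge0\}$, with $k_\alpha\in\Lambda\cup\{\infty\}$, which contain $F$. So an enclosed set contains $F$ if and only if it contains $cl(F)$.

Let $x\in\A$ and let $F_0^v$, $F^v$ be vectorial facets. The \emph{facet} $F=F(x,F_0^v)$ is obtained in a similar way from the germ at $x$ of $x+F_0^v$, open half-spaces being allowed as well as closed ones. A half-apartment, open or closed, contains $F$ if and only if it contains this germ. The \emph{chimney} with base $F$ and direction $F^v$ is $cl(F+F^v)$. Its \emph{germ} $\mathfrak R(F,F^v)$ consists of the sets which contain $cl(F+\zeta+F^v)$ for some $\zeta\in\overline{F^v}$. The chimney and its germ are \emph{splayed} if $F^v$ is spherical.

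\medskip
2) We need to know only which enclosed sets contain these filters. For $x\in\A$ and $\eta,\xi\in V$, say that $D(\alpha,k)$ \emph{absorbs} $(x,\eta,\xi)$ if
\[
\big(\alpha(\xi),\ \alpha(x)+k,\ \alpha(\eta)\big)\ \ge\ (0,0,0)\quad\text{in the lexicographic order.}
\]
An enclosed set absorbs the triple if all the half-apartments defining it do. We have three properties.
\begin{itemize}
\item[(i)] If finitely many enclosed sets cover $\A$, one of them absorbs $(x,\eta,\xi)$.
\item[(ii)] If an enclosed set absorbs $(x,\eta,\xi)$, then for each small $s\ge0$ it contains $x+s\eta+t\xi$ for all large $t$.
\item[(iii)] Let $\eta\in F_0^v$ and $\xi\in F^v$. An enclosed set contains $F=F(x,F_0^v)$ if and only if it absorbs $(x,\eta,0)$. It contains $\mathfrak R(F,F^v)$ if and only if it absorbs $(x,\eta,\xi)$.
\end{itemize}
For (i), take a member of the cover which contains $x+t^{-1}\eta+t\xi$ for arbitrarily large $t$. It is enough to check (ii) and (iii) for one half-apartment $D(\alpha,k)$. Then (ii) is clear, and so is the case of $F$ in (iii), since $\alpha$ has constant sign on $F_0^v$. If $\alpha(\xi)>0$, the half-apartment contains $F+t\xi+F^v$ for large $t$. If $\alpha(\xi)<0$, it contains no $F+\zeta+F^v$. If $\alpha(\xi)=0$, it contains $F+\zeta+F^v$ exactly when it contains $F$.

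\begin{lemm}\label{cover}
Let $\xi\in\Cb$ have finite stabiliser $W_\xi$. For each $w\in W_\xi$, let $A_w$ be an apartment such that $A_w\cap\A$ contains a translate of $w\Cb$. Suppose that the $A_w$ have a common point $p\in\I$. Then the sets
\[
E_w=\{y\in\A\mid y+t\xi\in A_w\text{ for all large }t\}
\]
are enclosed and cover $\A$.
\end{lemm}

\begin{rema*}
In a tree, with $\xi=0$, this says that a line is covered by the two rays joining a point $p$ to its ends. Finite coverings of this kind are familiar for Euclidean buildings, see \cite{P00,BS14}.
\end{rema*}

\begin{proof}
By \ref{two}, $A_w\cap\A$ is a finite intersection of half-apartments $D(\alpha,k)$. They satisfy $\alpha(\xi)\ge0$, because $\xi\in w\Cb$. The set $E_w$ is the intersection of those with $\alpha(\xi)=0$. So $E_w$ is enclosed, and $E=\bigcup_wE_w$ is closed and non-empty.

Call $y\in\A$ \emph{visible} if some apartment contains $p$ and the points $z_t=y+t\xi$ for all large $t$. The points of $E$ are visible. Let $y$ be visible and $\eta\in V$. We shall prove:
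\begin{itemize}
\item[(a)] $y+s\eta$ is visible for all small $s\ge0$;
\item[(b)] $y\in E$.
\end{itemize}
It will follow that $E$ meets every line in an open and closed subset, so that $E=\A$.

By \ref{two}, some $g\in G^\circ$ sends $p$ into $\A$ and fixes $z_t$ for large $t$. By \ref{roots}.2, the vector $z_t-gp$ lies in $W_\xi\Cb$ for large $t$. Multiplying $g$ on the left by an element of $N^\circ$ with linear part in $W_\xi$, we obtain $g\in G^\circ$ and $q,y'\in\A$ such that
\[
gp=q\qquad\text{and}\qquad gz_t=y'+t\xi\in q+\Cb\quad\text{for large }t.
\]

Apply \ref{pivot} to $g$ with the signs exchanged, and choose a piece $P$ which absorbs $(y,\eta,\xi)$. Thus $g=u^-u^+n$, where $u^+$ fixes $nP$. For large $t$ we have $z_t\in P$, so $u^-nz_t=gz_t\in\A$. By \ref{basic}.d, $nz_t=gz_t$ and $u^-$ fixes this point. Hence $w=\bar n^{-1}$ lies in $W_\xi$, and $u^-$ fixes $q\in gz_t-\Cb$. Put $h=(u^-)^{-1}g=u^+n$. Since $u^+$ fixes $nP+\Cb$, we have
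\[
hp=q\qquad\text{and}\qquad h=n\ \text{ on }P+w\Cb.
\]

The apartment $h^{-1}\A$ contains $p$ and $P$. With \ref{chimneys}.2(ii), this proves (a).

Both $A_w$ and $P+w\Cb$ contain a translate of $w\Cb$, so their intersection does too. Therefore the enclosed set $hA_w\cap\A$ contains a translate of $\Cb$, and the roots defining it are positive. As it contains $q$, it contains $q+\Cb$. In particular it contains $hz_t=gz_t$ for large $t$. So $y\in E_w$, which proves (b).
\end{proof}

\begin{prop}\label{exist}
Let $\mathfrak R$ be a splayed chimney germ in an apartment of $\I$. Let $F$ be a facet or a chimney germ in any apartment of $\I$. Then some apartment contains both $\mathfrak R$ and $F$.
\end{prop}

\begin{proof}
Using $G^\circ$, and exchanging the signs if necessary, we may assume that $\mathfrak R$ lies in $\A$ and that its direction $F^v$ lies in $\Cb$. Choose $\xi\in F^v$. Write $F=gF_1$, with $g\in G^\circ$ and $F_1$ a facet or a chimney germ of $\A$.

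For $w\in W_\xi$, choose $n_w\in N^\circ$ with linear part $w$, and apply \ref{pivot} to $n_w^{-1}g$. By \ref{chimneys}.2, some piece contains $F_1$; let $u^+u^-n$ be its decomposition. The apartment $A_w=n_wu^+\A$ contains $F$. It also contains $n_w\Omega_{u^+}$, hence a translate of $w\Cb$.

The $A_w$ are finitely many and all contain the filter $F$, so they have a common point. By \ref{cover} and \ref{chimneys}.2, some $E_w$ contains $\mathfrak R$. Now $A_w\cap\A$ is the intersection of $E_w$ with finitely many $D(\alpha,k)$ such that $\alpha(\xi)>0$. Each of these contains $\mathfrak R$, so $A_w$ contains $\mathfrak R$.
\end{proof}

\begin{defi}[{\cite{R11}, \cite[5.13]{R16}}]\label{masure}
Consider a set covered by subsets called apartments. A pair of filters is \emph{friendly} if it lies in some apartment, and any two apartments containing it are related by an isomorphism which fixes the enclosure of the union of the two filters. The set is an \emph{ordered affine masure} of type $\A$ if the following hold.
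\begin{description}
\item[\rm(MA1)] Each apartment carries a structure of apartment of type $\A$.
\item[\rm(MA2)] The pair $(F,F)$ is friendly when $F$ is a point, a preordered interval germ, a generic ray or a solid chimney in an apartment.
\item[\rm(MA3+4)] The pair $(\mathfrak R,F)$ is friendly when $\mathfrak R$ is a splayed chimney germ and $F$ is a facet or a solid chimney germ.
\item[\rm(MAO)] Two points which are preordered in one apartment span the same segment in all the apartments containing them.
\end{description}
It is \emph{thick} if each panel lies in the closure of at least three chambers. It is \emph{semi-discrete} if the walls of $\A$ with a given direction form a discrete family.

The words ``preordered'', ``generic'' and ``solid'' only restrict the scope of the axioms. We prove the axioms without these restrictions, so we omit their definitions.
\end{defi}

\begin{theo}[Rousseau]\label{main}
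The space $\I$ is a thick ordered affine masure of type $\A$, and it is semi-discrete when $\omega$ is discrete. The group $G$ is transitive on the apartments, and the isomorphisms required by the axioms can be chosen to be induced by $G$.
\end{theo}

\begin{proof}
Axiom (MA1) is \ref{two}.a. By \ref{two}.b, two apartments which contain a filter also contain its enclosure, and they are related by an element of $G^\circ$ which fixes this enclosure. This gives (MA2) and (MAO). With \ref{exist} it gives (MA3+4). Transitivity and semi-discreteness are clear from the definitions.

It remains to prove thickness. A panel of $\A$ is a facet $F=F(x,F^v)$, where $x$ lies on the wall of some $D=D(\alpha,k)$ and $F^v$ spans $\ker\alpha$ \cite[1.8]{R11}. It lies in the closure of two chambers of $\A$, one on each side of this wall. Let $F'$ be the one outside $D$. Take $u=x_\alpha(r)$ with $\omega(r)=k$. It fixes $F$, so $F$ lies in the closure of $uF'$.

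Let $y\in\A\setminus D$. By \eqref{sl2} for the root $-\alpha$, and by \ref{basic}.b and c, we have $uy=x_{-\alpha}(-r^{-1})y'$, where $y'\neq y$ is the mirror image of $y$ in the wall. If $uy$ were in $\A$, it would be equal to both $y$ and $y'$, by \ref{basic}.d. So $uF'$ is not in $\A$, and it is a third chamber.
\end{proof}

\section{Appendix: Comparison with Rousseau's construction}\label{s4}

We check that \ref{main} concerns the same space as \cite[Th\'eor\`eme 5.16]{R16}. For $x\in\A$, let $G_x$ be its fixator in $G$, and put $N_x=N\cap G_x$.

\subsection{The groups $\widehat P_x$}\label{compare}

1) In \cite[5.1]{R16} the masure is the quotient of $G\times\A$ by the following relation: $(g,x)\sim(h,y)$ if some $n\in N$ satisfies $y=nx$ and $g^{-1}hn\in\widehat P_x$. The action of $N$ on $\A$ is that of \ref{basic}.c. By \ref{inter} and $G=G^\circ T$, the equality $gx=hy$ holds in $\I$ if and only if some $n\in N$ satisfies $y=nx$ and $g^{-1}hn\in G_x$. So we only have to compare $\widehat P_x$ with $G_x$.

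\medskip
2) Let $M^R$ be the direct sum of $\mathcal U$ and of all the lattices $L(\lambda)$ of highest or lowest weight $\lambda\in X$. By definition \cite[4.4, 4.9, 4.13]{R16}, $\widehat P_x$ consists of the $g\in G$ which stabilise the ball $\{v_x\ge0\}$ of $M^R\otimes K'$ for every valued extension $K'$ of $K$.

The inequalities \eqref{key} describe the relation $gv_x=v_y$ for any integrable lattice, and they do not change when $K$ is extended. So an element which preserves $v_x$ on $M^R\otimes K$ lies in $\widehat P_x$. Conversely, the ball determines the norm when $K'$ has value group $\R$. Thus $\widehat P_x$ is the stabiliser of $v_x$ on $M^R\otimes K$.

When $M^R$ is ample we may take $M=M^R$. Then $\widehat P_x=G_x$, and $(g,x)\mapsto gx$ identifies Rousseau's space with $\I$, compatibly with the apartments and the action of $G$. For the remaining case, see the remark after \ref{indep}.

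\begin{prop}\label{indep}
For every ample lattice $M$ and every $x\in\A$, we have
\[
G_x=(\widehat P_x\cap U^+)\,(\widehat P_x\cap U^-)\,N_x.
\]
In particular $\I$ does not depend on $M$.
\end{prop}

\begin{proof}
Let $g\in G_x$. By \ref{pivot} and $G=G^\circ T$, we have $g=u^+u^-n$ with $n\in N$ and $u^-$ fixing $nx$. Then $u^+nx=x$, so $nx=x$ and the three factors fix $x$. It remains to prove that $G_x\cap U^+=\widehat P_x\cap U^+$, the case of $U^-$ being symmetric. We compare both $M$ and $M^R$ with $M\oplus M^R$. It is thus enough to prove the following statement.

\emph{Let $M'$ be a direct summand of the ample lattice $M$, such that the span of its weights contains the roots. Let $v'_x$ be the restriction of $v_x$ to $M'\otimes K$. If $u\in U^+$ preserves $v'_x$, then $u$ fixes $x$.}

Suppose not. Take $\xi\in C$, and let $z\neq x$ be the first point of the ray $x+\R_{\ge0}\,\xi$ in $\Omega_u$. By \ref{pivot} with the signs exchanged, $u$ acts as some $u^-n$ on a segment $[z',z]\subset[x,z]$ with $z'\ne z$. By \ref{basic}.d, $nz=z$, and $u^-$ fixes $z$ and hence $z'$.

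By \eqref{key} for $M'$, the element $u$ preserves $v'_{z'}$, because $z'\in x+\Cb$. So $u^-v'_{nz'}=v'_{z'}$. The diagonal entries then show that all weights of $M'$, and so all roots, vanish on $nz'-z'$. Since $nz=z$, they vanish on $\bar n\xi-\xi$. So $\bar n\xi\in C$, which forces $\bar n=1$. Thus $nz'=z'$ and $uz'=z'$, contradicting the choice of $z$.
\end{proof}

\begin{rema*}
The ampleness of $M^R$ is used in \cite[4.12.1]{R16}, and it is clear when the coroots are independent. It can fail in degenerate cases, for instance for two affine components whose canonical central elements are non-zero and opposite in $Y$. The literal definition of $\widehat P_x$ then includes central elements of $T$ which translate $\A$. In such a case $\widehat P_x$ has to be read as the product in \ref{indep}, which is formula (P3) of \cite[4.14]{R16} and is the starting point of \cite[\S5]{R16}. With this reading the two spaces coincide in all cases.
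\end{rema*}

\bigskip
\noindent{\bf Index of notation}

\medskip
\noindent{\bf\ref{roots}}: $X$, $Y$, $V$, $Q^+$, $\Delta$, $\Phi$, $W^v$, $C$, $W_\xi$
\qquad{\bf\ref{group}}: $x_\alpha$, $m_\alpha$, $U^\pm$, $G^\circ$, $N^\circ$, $N$, $\bar n$, $G^{(\alpha)}$, $N^{(\alpha)}$

\smallskip
\noindent{\bf\ref{radical}}: $R_\alpha^\pm$
\qquad{\bf\ref{lattices}}: $M$, $\mathcal U$, $L(\lambda)$
\qquad{\bf\ref{apartment}}: $\A$, $D(\alpha,k)$, $W$
\qquad{\bf\ref{norms}}: $v_x$, $\I$, $\Omega_g$

\smallskip
\noindent{\bf\ref{chimneys}}: $cl$, $F(x,F^v)$, $\mathfrak R(F,F^v)$
\qquad{\bf\ref{s4}}: $G_x$, $N_x$, $\widehat P_x$, $M^R$

\end{document}
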